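\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.\ }}{\hfill$\square$\par\vskip 3mm}

\begin{document}

\title{A short enumeration of triangulations\\ with multiple boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short derivation of Krikun's formula for the number of rooted planar
triangulations with any number of holes of prescribed lengths.
The proof uses one quadratic equation, its derivative, and Lagrange inversion.
\end{abstract}

\section{Introduction}\label{sec.intro}

\subsection{Definitions}
A \emph{planar map} is a connected graph with at least one edge, embedded in the
oriented sphere and considered up to orientation-preserving homeomorphisms.
Loops and multiple edges are allowed. The \emph{degree} of a face is its number
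of corners. The contour of a face is always traversed with the face on the left.

A \emph{triangulation} is a planar map in which some faces are declared to be
\emph{holes} and all other faces, the \emph{triangles}, have degree $3$.
We require that
\begin{equation}\label{eq.simple}
\text{the corners of the holes, taken all together, lie at distinct vertices.}
\end{equation}
Thus the holes have simple and pairwise disjoint boundaries. The \emph{length}
of a hole is its degree, and a vertex lying on no hole is \emph{internal}.
The map with two vertices and one edge is a triangulation with one hole of
length $2$; we call it \emph{trivial}.

All triangulations are \emph{rooted}: one directed edge, having a hole $h_0$ on
its left, is distinguished. Equivalently, one corner of $h_0$ is marked, namely
the corner where this edge starts. A rooted map has no automorphism other than
the identity.

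\subsection{Main result}
For $r\ge0$ and positive integers $n,\alpha_0,\ldots,\alpha_r$, denote by
$C_r(n,\alpha_0;\alpha_1,\ldots,\alpha_r)$ the number of rooted triangulations
with $n$ edges and with labelled holes $h_0,\ldots,h_r$ of lengths
$\alpha_0,\ldots,\alpha_r$. We use the convention $0!!=(-1)!!=1$.

\begin{theorem}[Krikun \cite{K07}]\label{T1}
Put $m=\alpha_0+\cdots+\alpha_r$. If $n=2m+3k$ for an integer $k\ge r-1$, then
\begin{equation}\label{eq.T1}
C_r(n,\alpha_0;\alpha_1,\ldots,\alpha_r)=
\frac{4^k\,(2m+3k-2)!!}{(k+1-r)!\,(2m+k)!!}\;
\alpha_0\prod_{i=0}^r\binom{2\alpha_i}{\alpha_i}.
\end{equation}
For all other $n$ there is no such triangulation.
\end{theorem}

We regard internal vertices as holes of length zero and give a weight $p_j$ to
each hole of length $j$ other than $h_0$. A single series then covers all values
of $r$, and it satisfies a single quadratic equation. By comparing this equation
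with its derivative we find that the series of triangulations with a marked edge
is, up to normalization, the inverse square root of a linear function
(Proposition~\ref{P1}). Expanding it gives~\eqref{eq.T1}.

The formula need not be known in advance, there is no induction on the number of
holes, and the case of one hole is not used as an input. The only enumerative
result we quote is the Lagrange inversion formula in one variable.

\subsection{Related work}
Krikun~\cite{K07} uses Tutte's method of recursive decomposition~\cite{T62a} to
write one equation for each $r$. He solves the equations with $r\le3$,
conjectures the general answer, and verifies it by induction with the help of a
differential identity from Tutte's census of slicings~\cite{T62}.
The decomposition in Section~\ref{sec.dec} is the same as his, and we prove it
again in full. Our contribution is the way the resulting equation is solved.

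Bernardi and Fusy~\cite{BF} gave a bijective proof. They mark an edge, cut the
map in two along a canonical cycle, prove that each piece has a unique
orientation of a certain kind, and apply their master bijection to obtain trees,
which they then count. This is much longer than the argument below, but it also
provides a bijection and covers quadrangulations. Three features of our proof
have counterparts in theirs: the marked edge, the common treatment of holes and
internal vertices, and the final reduction to an equation of the kind satisfied
by trees.

Maps satisfying~\eqref{eq.simple} are also called \emph{fully simple}.
Borot and Garcia-Failde~\cite{BG} showed that they are generated, with a weight
for each hole length, by a matrix model with an external field.
Equation~\eqref{eq.xi} below has the same shape as the equation found in the
planar solution of the cubic model of this type~\cite{MS}. Fully simple maps
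also satisfy topological recursion~\cite{BCG}, which computes their generating
functions one topology at a time.

Completing the square is the first step of the classical quadratic method.
Bender and Canfield~\cite{BC} applied it to maps with restricted face degrees,
using Brown's theorem~\cite{Br} to factor the discriminant. In that setting it is
well known that a suitable derivative of the solution is an inverse square root
(see~\cite[Chapter~3]{Ey}). Here we obtain the inverse square root directly,
without Brown's theorem, by separating positive and negative powers of a
variable. This last device is familiar from lattice path enumeration~\cite{Ge}.

\subsection{Plan of the paper}
Section~\ref{sec.rel} derives the quadratic equation and solves it.
Section~\ref{sec.extr} expands the solution, and Section~\ref{sec.proof} reads
off Theorem~\ref{T1}.

\section{Recurrence relations}\label{sec.rel}

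\subsection{Planar triangulations with weighted holes}\label{sec.dec}
Until Section~\ref{sec.proof} the holes other than $h_0$ carry no labels.
A \emph{site} of a rooted triangulation is a hole other than $h_0$, or an
internal vertex; in the second case its length is $0$.

Fix $d\ge0$, let $R=\mathbb{Q}[p_0,\ldots,p_d]$, and put $p_j=0$ for $j>d$.
The \emph{weight} of a rooted triangulation is the product of a factor $x$ for
each edge and a factor $p_j$ for each site of length $j$. For $a\ge1$, let
$U_a\in xR[[x]]$ be the total weight of the rooted triangulations in which $h_0$
has length $a$.

\begin{lemma}\label{L1}
For every $a\ge1$,
\begin{equation}\label{eq.rec}
U_a=x\Big(\delta_{a,2}+\sum_{b=1}^{a}U_b\,U_{a+1-b}
          +\sum_{j\ge0}p_j\,U_{a+1+j}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The trivial triangulation gives $x\delta_{a,2}$. In any other triangulation,
some end of the root edge lies at a vertex of degree at least $2$. The corners on
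the two sides of this end are distinct, so by~\eqref{eq.simple} the face on the
right of the root is a triangle. Mark the corner $c$ of this triangle opposite to
the root, and delete the root edge. The triangle and $h_0$ merge into a face $f$
of degree $a+1$, whose corners are $c$ and one more corner at each vertex
of~$h_0$. To undo the deletion, join inside $f$ the corners preceding and
following $c$ (by a loop if $a=1$).

We therefore have to count maps made of triangles, holes, and a face $f$ of
degree $a+1$ with a marked corner $c$, in which the corners of $f$ and of the
holes, \emph{apart from $c$}, lie at distinct vertices. At most one of these
other corners lies at the vertex $v$ of $c$. If there is one, call it $c'$.
Then $c$ and $c'$ divide the half-edges at $v$ into two non-empty groups, and
\emph{splitting} $v$ means giving each group its own copy of $v$.
There are three cases.

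\begin{itemize}
\item[(A)] There is no $c'$. Then $v$ was an internal vertex. The map is an
arbitrary triangulation with a root hole $f$ of length $a+1$ and marked
corner~$c$. This case contributes $xp_0U_{a+1}$.

\item[(B)] The corner $c'$ belongs to $f$ and comes $b$ steps after $c$, where
$1\le b\le a$. A simple closed curve that leaves $v$ through $c$, stays in $f$
and returns through $c'$ meets the graph only at $v$. Hence splitting $v$ gives
two triangulations. The parts of the contour of $f$ from $c$ to $c'$ and from
$c'$ to $c$ become their root holes, of lengths $b$ and $a+1-b$, which we mark at
the copies of~$v$. Conversely, any such ordered pair can be glued at the marked
corners. This case contributes $xU_bU_{a+1-b}$.

\item[(C)] The corner $c'$ belongs to a hole $h$ of length $j\ge1$. After
splitting $v$ the map is still connected, since the contour of $h$ joins the two
copies of~$v$. The faces $f$ and $h$ merge into a hole of length $a+1+j$, and
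\eqref{eq.simple} holds. Mark the corner where the former contour of $f$ begins.
Conversely, in any triangulation with a root hole of this length we can identify,
across that hole, the vertex of the marked corner with the vertex $a+1$ steps
further. This case contributes $xp_jU_{a+1+j}$.
\end{itemize}
The sum of these contributions is~\eqref{eq.rec}.
\end{proof}

\subsection{Solution of the recurrence}
We work in the ring $R[y,y^{-1}][[x]]$ of power series in $x$ whose coefficients
are Laurent polynomials in $y$. The symbol $O(y^i)$ stands for an element of
$y^iR[y^{-1}][[x]]$, that is, a series in which \emph{every exponent of $y$ is
at most $i$}. This property is preserved by $\partial_x=\partial/\partial x$. Put
\[
U=\sum_{a\ge1}U_ay^a,\qquad P=\sum_{j\ge0}p_jy^{-j},\qquad
G=1+\frac{2x^2}{y}\,\partial_xU .
\]
Both $U/y$ and $G$ belong to $R[y][[x]]$. We write $G_j=[y^j]G$.

\begin{proposition}\label{P1}
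There is a series $\xi\in xR[[x]]$ such that
\begin{equation}\label{eq.G}
G=\frac{1}{\sqrt{1-\xi-4x^2y}},
\end{equation}
and it satisfies
\begin{equation}\label{eq.xi}
\xi=\varphi(\xi),\qquad\text{where}\quad
\varphi(z)=8\sum_{j\ge0}p_j\binom{2j}{j}\frac{x^{2j+3}}{(1-z)^{j+1/2}} .
\end{equation}
\end{proposition}

\begin{proof}
Equation~\eqref{eq.rec} says that $yU-xU^2-xPU$ and $xy^3$ have the same
coefficient of $y^{a+1}$ for every $a\ge1$. So their difference is $O(y)$.
To complete the square, put $Y=1-x(P+2U)/y$. Then
\begin{equation}\label{eq.Y2}
Y^2=\Big(1-\frac{xP}{y}\Big)^2-\frac{4x}{y^2}\big(yU-xU^2-xPU\big)
   =-4x^2y+1+O(y^{-1}).
\end{equation}
Since $G=Y-x\,\partial_xY$, it follows that
\[
YG=Y^2-\frac{x}{2}\,\partial_x(Y^2)=1+O(y^{-1}).
\]
In the expression $YG=G-2x(U/y)G-xPG/y$, only the last term contains negative
powers of $y$. This gives the next coefficient:
\begin{equation}\label{eq.YG}
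YG=1-xS\,y^{-1}+O(y^{-2}),\qquad\text{where}\quad S=\sum_{j\ge0}p_jG_j .
\end{equation}

Both $G$ and $YG$ are equal to $1$ at $x=0$. Hence $G$ is invertible in
$R[y][[x]]$, and $YG$ is invertible in $R[y^{-1}][[x]]$.
Divide~\eqref{eq.Y2} by the square of~\eqref{eq.YG}:
\begin{align*}
\frac1{G^2}=\frac{Y^2}{(YG)^2}
&=\big({-4x^2y}+1+O(y^{-1})\big)\big(1+2xS\,y^{-1}+O(y^{-2})\big)\\
&=-4x^2y+1-8x^3S+O(y^{-1}).
\end{align*}
The left-hand side contains no negative power of $y$, so the last $O(y^{-1})$ is
zero. This proves~\eqref{eq.G} with $\xi=8x^3S$. The binomial expansion
of~\eqref{eq.G} gives
\begin{equation}\label{eq.Gj}
G_j=\binom{2j}{j}\frac{x^{2j}}{(1-\xi)^{j+1/2}},
\end{equation}
and substituting this into $\xi=8x^3\sum_jp_jG_j$ gives~\eqref{eq.xi}.
\end{proof}

\section{Extracting the coefficients}\label{sec.extr}
We use Lagrange inversion in the following form \cite[Section~5.4]{St}.
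Let $K$ be a field of characteristic zero, let $\varphi,H\in K[[z]]$ with
$\varphi(0)\ne0$, and let $\xi\in tK[[t]]$ satisfy $\xi=t\varphi(\xi)$. Then
\begin{equation}\label{eq.lagr}
[t^{k+1}]\,H(\xi)=\frac1{k+1}\,[z^k]\,H'(z)\varphi(z)^{k+1}\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{L2}
Let $\alpha_0\ge1$ and $k\ge-1$. The homogeneous part of $U_{\alpha_0}$ of degree
$k+1$ in the variables $p_j$ is zero if $(\alpha_0,k)=(1,-1)$. Otherwise it equals
\begin{equation}\label{eq.part}
\frac1{(k+1)!}\sum_{\alpha_1,\ldots,\alpha_{k+1}\ge0}
N(\alpha_0;\alpha_1,\ldots,\alpha_{k+1})\;
x^{2m+3k}\,p_{\alpha_1}\cdots p_{\alpha_{k+1}},
\end{equation}
where $m=\alpha_0+\cdots+\alpha_{k+1}$ and
\[
N(\alpha_0;\alpha_1,\ldots,\alpha_{k+1})=
\frac{4^k(2m+3k-2)!!}{(2m+k)!!}\;\alpha_0\prod_{i=0}^{k+1}\binom{2\alpha_i}{\alpha_i}.
\]
\end{lemma}

\begin{proof}
Write $a=\alpha_0$. Since $(a-\frac12)\binom{2a-2}{a-1}=\frac a4\binom{2a}{a}$,
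equation~\eqref{eq.Gj} with $j=a-1$ reads
\begin{equation}\label{eq.Ua}
\delta_{a,1}+2x^2\partial_xU_a=\frac a4\binom{2a}{a}x^{2a-2}H(\xi),
\qquad H(z)=\frac{(1-z)^{1/2-a}}{a-1/2}.
\end{equation}
The operator $2x^2\partial_x$ sends $x^n$ to $2n\,x^{n+1}$, so~\eqref{eq.Ua}
determines $U_a\in xR[[x]]$.

For $k=-1$ set all $p_j=0$, so that $\xi=0$. We get $U_1=0$ and, for $a\ge2$,
\[
U_a=\frac{a}{4(2a-1)(2a-3)}\binom{2a}{a}x^{2a-3},
\]
as claimed.

For $k\ge0$ replace each $p_j$ by $tp_j$. Then~\eqref{eq.xi} becomes
$\xi=t\varphi(\xi)$, and~\eqref{eq.lagr} applies over the field of fractions of
$R[[x]]$, with $H'(z)=(1-z)^{-a-1/2}$. Multiplying out $\varphi(z)^{k+1}$, we
find that the coefficient of $t^{k+1}$ in~\eqref{eq.Ua} is
\[
\frac{8^{k+1}\alpha_0}{4(k+1)}
\sum_{\alpha_1,\ldots,\alpha_{k+1}\ge0}
x^{2m+3k+1}\,p_{\alpha_1}\cdots p_{\alpha_{k+1}}
\prod_{i=0}^{k+1}\binom{2\alpha_i}{\alpha_i}\cdot[z^k](1-z)^{-m-k/2-1}.
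\]
Here
\[
[z^k](1-z)^{-m-k/2-1}=\frac1{k!}\prod_{i=1}^k\Big(m+\frac k2+i\Big)
=\frac{(2m+3k)!!}{2^k\,k!\,(2m+k)!!}.
\]
Dividing each term by $2(2m+3k)x$ gives~\eqref{eq.part}.
\end{proof}

\section{Proof of Theorem~1}\label{sec.proof}
The sites of a rooted triangulation with $k+1$ sites can be labelled by
$1,\ldots,k+1$ in $(k+1)!$ different ways. So $(k+1)!$ times the part of
$U_{\alpha_0}$ of degree $k+1$ is the total weight of these labelled
triangulations. For a given number of edges, the number of those in which site
$i$ has length $\alpha_i$ for all $i$ is symmetric in
$\alpha_1,\ldots,\alpha_{k+1}$, and so is $N$. As $d$ is arbitrary,
Lemma~\ref{L2} shows that this number is
$N(\alpha_0;\alpha_1,\ldots,\alpha_{k+1})$ if the number of edges is $2m+3k$,
and zero otherwise.

Now take labelled holes of lengths $\alpha_0,\ldots,\alpha_r\ge1$ and $q\ge0$
internal vertices. Then there are $k+1=r+q$ sites and $n=2m+3k$ edges. Thus
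$C_r(n,\alpha_0;\alpha_1,\ldots,\alpha_r)$ vanishes unless $n=2m+3k$ with
$k\ge r-1$, and in that case $q=k+1-r$. Labelling the internal vertices by
$r+1,\ldots,k+1$ in all possible ways, we obtain
\[
(k+1-r)!\;C_r(n,\alpha_0;\alpha_1,\ldots,\alpha_r)
=N(\alpha_0;\alpha_1,\ldots,\alpha_r,\underbrace{0,\ldots,0}_{k+1-r}).
\]
Since $\binom00=1$, this is~\eqref{eq.T1}. \hfill$\square$

\end{document}
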